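\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{remark}
\newtheorem{para}{\bf}[subsection]
\newtheorem{aux}[para]{\it Auxiliary result}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}
\newtheorem{prop}[para]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

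\title{Smooth affinoid spaces are determined by their automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete non-archimedean field of characteristic different from $2$, and let $X$ be a smooth, geometrically connected affinoid space over $K$ of positive dimension. The first part of the paper concerns the congruence subgroups of the automorphism group of $X$ and their action on vector fields. Every non-trivial normal subgroup is shown to contain a congruence subgroup. In the second part we prove that the abstract automorphism group, and even any of its open subgroups, determines $K$ and $X$: an isomorphism between two such groups comes from a unique isomorphism of the spaces. No exponential map is used, and the results hold in positive characteristic as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

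Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value, and let $X=\Sp A$ be an affinoid space over $K$, with automorphism group $G_X=\Aut_K(A)$. It is a classical problem to decide whether a space can be recovered from its automorphism group, regarded as an abstract group. This is so for compact topological manifolds by J.~Whittaker \cite{Wh}, and for smooth manifolds by R.~Filipkiewicz \cite{Fi}. For affine varieties it fails in general, because the group is usually trivial. There are positive results for affine space \cite{De,Kr,CRX} and for toric surfaces \cite{LRU}. We know of no result of this kind in rigid analytic geometry, even for the closed unit disc over $\Q_p$.

\vskip8pt

In this paper we solve the problem for all smooth, geometrically connected affinoid spaces of positive dimension, over all fields $K$ of characteristic different from $2$. No assumption is made on the residue field, the value group or the reduction of $X$. The case $\operatorname{char}K=2$ is not treated.

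\vskip8pt

Here are the results in more detail. The group $G_X$ acts on $A$ by isometries of the supremum norm, and it is topologized by the {\it congruence subgroups}
$$G_X(r)=\{g\in G_X \;|\; \|g-1\|\le r\}\;,\qquad 0<r<1\;.$$
These are large, since every sufficiently small vector field is the first order term of an automorphism. Our first result, cf. \ref{normal}, is that {\it a non-trivial subgroup of $G_X$ which is normalized by an open subgroup is open}. The topology of $G_X$ is thus encoded in its group structure.

\vskip8pt

Let $Y=\Sp B$ be a second space of the same kind, over a possibly different field $L$. The main result, cf. \ref{main}, says that {\it every isomorphism of abstract groups between an open subgroup of $G_X$ and an open subgroup of $G_Y$ is conjugation by a unique isomorphism of topological rings $A\simeq B$, and the latter maps $K$ onto $L$}. It follows, for instance, that all automorphisms of the group $\Aut(\Q_p\langle x_1,\dots,x_d\rangle)$ are inner, cf. \ref{disc}. It also follows that a smooth affine variety over a field $k$ of characteristic $\ne2$ is determined by the automorphism group of its trivial deformation over $k[[t]]$, cf. \ref{var}.

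\vskip8pt

The main difficulty is to differentiate a continuous isomorphism. In characteristic $p$ there is no exponential map, and continuous isomorphisms of analytic groups can be far from analytic, as the additive group $K$ shows. We work instead with the integral group ring $\Z[U]$ of an open subgroup $U$. It acts on vector fields by differential operators of infinite order, and these approximate multiplication by any small function, cf. \ref{approx}. An isomorphism of groups gives two operator norms on $\Z[U]$, which we compare at each point of the Shilov boundary, cf. \ref{transfer}. We then find elements of $\Z[U]$ which are close to scalars on $X$ and on $Y$ at the same time, cf. \ref{scalars}. They allow us to form difference quotients on both sides.

\vskip8pt

Several ingredients have predecessors. The adjoint representation is read off from congruence quotients in R.~Pink's work \cite{Pi} on compact subgroups of algebraic groups over local fields. The closest results for infinite-dimensional groups are those of B.~Klopsch \cite{Kl} and M.~Ershov \cite{Er}, who determine the automorphisms and the commensurator of the Nottingham group over $\mathbb F_p$, $p\ge5$. Congruence subgroups of the automorphism group of a $p$-adic Tate algebra are a basic tool in \cite{CX}. Quadratic identities like \eqref{quad} are known in the representation theory of vector fields, see for example \cite{FKK}. Our last step, where points are recognized among the subalgebras of finite codimension, follows the method of Pursell and Shanks \cite{PS} as developed in \cite{Am,Gr,Sk,Si}. The proofs below depend on none of these papers.

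\vskip8pt

{\it Notations and Conventions.} Throughout, $\operatorname{char}K\neq2$ and $X=\Sp A$ is smooth, geometrically connected and of positive dimension, and likewise for $Y=\Sp B$ over $L$. Thus $A$ is a domain in which $K$ is algebraically closed. We write $|\cdot|$ for the supremum norm and use the following standard facts \cite[3.7, 6.1, 6.2]{BGR}. This norm is complete and equivalent to every residue norm, it is attained at a point, and homomorphisms of affinoid algebras do not increase it. Ideals are closed, and surjections of finite Banach $A$-modules are open. Operators are $K$-linear and bounded, and $\|S\|=\sup\|Sn\|/\|n\|$.

We let $\sT_X$ be the finite projective $A$-module of bounded $K$-derivations of $A$, with the operator norm, and we put $\sM_X=\End_A(\sT_X)$. For $D\in\sT_X$ and $f\in A$, the element $D\otimes df\in\sM_X$ is the map $E\mapsto E(f)D$. Group commutators are $(g,h)=ghg^{-1}h^{-1}$.

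The letter $C$ stands for a positive constant which may change from line to line. It depends only on the spaces and groups under consideration, and ``small'' means of norm less than some such constant. We write $S=S'+O(\eps)$ for $\|S-S'\|\le C\eps$. Note that for each real $r>0$ there is $\mu\in K$ with $r/C\le|\mu|\le r$.

\section{Congruence subgroups of the automorphism group}

In this section we drop the index $X$. For $g\in G$ we put $|g|=\|g-1\|$. Then
\begin{equation}\label{ultra}
|gh|\le\max(|g|,|h|)\;,\qquad |g^{-1}|=|g|=|hgh^{-1}|\;,\qquad |(g,h)|\le|g|\,|h|\;.
\end{equation}
In particular the $G(r)$ are complete normal subgroups. The group $G$ acts on $\sT$ by the isometries $\Ad(g)D=gDg^{-1}$.

\subsection{The basic constructions}

\begin{para}{\it The Shilov boundary.}
By \cite[2.4.4]{Be} there is a finite set $\Sigma$ of multiplicative seminorms $|\cdot|_y$ on $A$, indexed by the irreducible components of the reduction, such that $|a|=\max_{y\in\Sigma}|a|_y$. For each $y$ there is $\beta_y\in A$ with $|\beta_y|_y=1$ and $|\beta_y|_{y'}<1$ for $y'\ne y$. Each $|\cdot|_y$ is a norm. Indeed, if $a\ne0$ and $|a|_y=0$, then $\beta_y^ma\to0$ although $|\beta_y^m|=1$. This is impossible, because multiplication by $a$ is injective with closed image.

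For an operator $S$ on $A$ put $\|S\|_y=\sup|Sa|_y/|a|$, and for $g\in G$ put $|g|_y=\|g-1\|_y$. In particular we get norms $\|\cdot\|_y$ on $\sT$ with $\|aD\|_y=|a|_y\|D\|_y$. For an operator $S$ on $\sT$ put $\|S\|_y=\sup\|SD\|_y/\|D\|$. In all cases $\|S\|=\max_y\|S\|_y$.

Let $N$ be $A$ or $\sT$. We call an operator $S$ on $N$ {\it local} if $\|\ad(f)^m(S)\|=o(|f|^m)$ for every non-zero $f\in A$. Local operators form a vector space which contains the $A$-linear maps. It also contains $g$, resp.\ $\Ad(g)$, whenever $|g|<1$, since $\ad(f)^m(g)=(f-g(f))^mg$.
\end{para}

\begin{lemma}\label{local}
Let $S$ be a local operator on $N$, let $n\in N$ and $y\in\Sigma$.
\begin{enumerate}
\item[(i)] If $|f|_y=|f|\ne0$, then $\|Sn\|_y\le\sup_{j\ge1}\|S(f^jn)\|_y/|f|^j$.
\item[(ii)] One has $\|Sn\|_y\le\|S\|_y\|n\|_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the identity
$$f^mS=\ad(f)^m(S)-\sum_{j=1}^m(-1)^j\tbinom mj f^{m-j}Sf^j$$
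to $n$, divide the resulting estimate by $|f|^m$, and let $m\to\infty$. For (ii), take for $f$ a power of $\beta_y$ so high that $\|fn\|=\|n\|_y$.
\end{proof}

Consequently, if $|g|<1$, then $|g(a)-a|_y\le|g|_y|a|_y$, and $g$ is an isometry for $|\cdot|_y$. Hence \eqref{ultra} holds for $|\cdot|_y$ on such elements.

\vskip8pt

We next relate automorphisms to vector fields. Fix a presentation $A=K\langle\xi_1,\dots,\xi_n\rangle/I$, and let $x=(x_1,\dots,x_n)$ be the images of the variables. By smoothness, the map $I/I^2\to\bigoplus_iA\,d\xi_i$ has an $A$-linear retraction. Lifting the images of the $d\xi_i$, we get $R=(R_1,\dots,R_n)\in I^{\oplus n}$ with
\begin{equation}\label{retract}
F-\sum_i(\partial_iF)R_i\in I^2\qquad\text{for all }F\in I\;.
\end{equation}

\begin{lemma}\label{delta}
For each $g\in G$ there is $\delta(g)\in\sT$ such that
$$\|g-1-\delta(g)\|_y\le C|g|_y^2\qquad\text{for all }y\in\Sigma\;.$$
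In particular, $\|\delta(g)\|_y=|g|_y$ and $\|\delta(g)\|=|g|$ if $g$ is small.
\end{lemma}

\begin{proof}
Write $g(x)=x+v$, so that $|v_i|_y\le|g|_y$, and put $v_i'=v_i-\sum_l\partial_lR_i(x)v_l$. Differentiating \eqref{retract} shows that $\sum_i\partial_iF(x)v'_i=0$ for $F\in I$. So there is $\delta(g)\in\sT$ with $\delta(g)(x_i)=v_i'$. Taylor expansion of $R_i(x+v)=0$ gives $|v_i-v'_i|_y\le C|g|_y^2$. Now write $a\in A$ as $F(x)$ with $|F|\le C|a|$, and expand $g(a)=F(x+v)$.
\end{proof}

The converse is Newton's method, in a form which goes back to \cite{El}.

\begin{lemma}\label{family}
There is $\rho\in|K^\times|$ with the following property. Given $D_1,\dots,D_m\in\sT$ of norm $\le1$, there is a homomorphism
$$\gamma:A\longrightarrow A'=A\langle t_1/\rho,\dots,t_m/\rho\rangle\;,\qquad \gamma(a)\equiv a+\sum_it_iD_i(a)\pmod{(t)^2}\;.$$
If all $D_i$ lie in $\frm\sT$ for a maximal ideal $\frm$, one can arrange that $\gamma(a)\equiv a \pmod{\frm A'}$.
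\end{lemma}

\begin{proof}
Let $F_1,\dots,F_s$ generate $I$. For a tuple $z$ of power-bounded elements of $A'$ put $\eps(z)=\max_j|F_j(z)|$. Then $|R_i(z)|\le C\eps(z)$. If $\eps(z)$ is small, Taylor expansion and \eqref{retract} give $\eps(z-R(z))\le C\eps(z)^2$. So the iterates of $z\mapsto z-R(z)$ converge to a zero of $I$. This zero is congruent to $z$ modulo the ideal generated by the $F_j(z)$.

We apply this to $z=x+\sum_it_iD_i(x)$. Here $\eps(z)\le C\rho^2$, and the $F_j(z)$ lie in $(t)^2$. If all $D_i\in\frm\sT$, they also lie in $\frm A'$.
\end{proof}

The coefficient of $t^\nu$ in $\gamma$ is an operator of norm at most $\rho^{-|\nu|}$. Substituting a small $t\in K^m$ therefore gives an automorphism $g_t=1+\sum t_iD_i+O(|t|^2)$. Taking $m=1$, we can choose for every small $D\in\sT$ an element $e(D)\in G$ with
\begin{equation}\label{eD}
e(D)=1+D+O(\|D\|^2)\;,\qquad \Ad(e(D))=1+\ad(D)+O(\|D\|^2)\;.
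\end{equation}
If $D\in\frm\sT$ for a given $\frm$, we can choose it congruent to the identity modulo $\frm$. In the same way $\Ad(g)=1+\ad\delta(g)+O(|g|^2)$ for small $g$.

\begin{lemma}\label{invariants}
Let $U\subset G$ be an open subgroup.
\begin{enumerate}
\item[(i)] The only $U$-stable ideals of $A$ are $0$ and $A$.
\item[(ii)] If $W\subset X$ is a $U$-stable affinoid subdomain, then every $s\in\cO(W)^U$ is annihilated by a non-zero polynomial over $K$. In particular $A^U=K$.
\item[(iii)] The centralizer of $U$ in $G$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\cO(W)$, and suppose that all $u(f)$, $u\in U$, vanish at a point $q\in W$. We claim that $f$ vanishes on the connected component of $q$.

Let $\kappa$ be the residue field of $q$, and apply \ref{family} to generators $D_1,\dots,D_m$ of $\sT$. Composing $\gamma$ with $A\to\kappa$ gives a morphism from a polydisc over $\kappa$ to $X_\kappa$. It sends $0$ to $q$, and its differential at $0$ is surjective. It is therefore flat at $0$, and $\cO_{W,q}\to\kappa[[t]]$ is injective. The image of $f$ is a convergent series whose value at any sufficiently small $t\in K^m$ is $g_t(f)(q)=0$. So this series is zero. Since $W$ is smooth, the claim follows.

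Taking $W=X$ gives (i). For (ii), choose a point $q$ on each component of $W$ and take $f=Q(s)$, with $Q$ the minimal polynomial of $s(q)$.

Finally, if $g$ centralizes $U$, it commutes with each $D=\lim_{t\to0}t^{-1}(e(tD)-1)$. Then $aD=\Ad(g)(aD)=g(a)D$ for all $a$ and $D$, whence $g=1$.
\end{proof}

\subsection{First properties of the adjoint action}

We regard $A$ as a ring of operators on $\sT$. Since $\sT$ is projective of positive rank, we can fix $E_i\in\sT$ and $\omega_i\in\Hom_A(\sT,A)$ with $\sum_i\omega_i(E_i)=1$. For an operator $S$ on $\sT$ put $\tau(S)=\sum_i\omega_i(SE_i)\in A$. The map $\tau$ is bounded, and $\tau(a)=a$ for $a\in A$.

\begin{lemma}\label{tau}
\begin{enumerate}
\item[(i)] One has $\|S-\tau(S)\|\le C\sup_{0\ne M\in\sM}\|[S,M]\|/\|M\|$. In particular, the commutant of $\sM$ is $A$.
\item[(ii)] For $D\in\sT$ one has $\|D\|\le C\|\ad(D)\|$.
\end{enumerate}
\end{lemma}

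\begin{proof}
Given $D\in\sT$, let $M_i\in\sM$ be the map $E\mapsto\omega_i(E)D$. Then $D=\sum M_iE_i$, so $SD=\tau(S)D+\sum[S,M_i]E_i$. This gives (i). Part (ii) follows from $D(f)=\tau([\ad(D),f])$.
\end{proof}

The next lemma is the main reason for excluding characteristic $2$.

\begin{lemma}\label{quadratic}
Every $M\in\sM$ is a finite sum $\sum_i\ad(D_i)\ad(D'_i)$ with $\|D_i\|,\|D'_i\|\le C\|M\|^{1/2}$.
\end{lemma}

\begin{proof}
Let $f\in A$ and $D,D'\in\sT$. Put $\ell=\ad(D)$, $\ell'=\ad(D')$, $P=D\otimes df$ and $P'=D'\otimes df$. From $\ad(fD)=f\ell-P$ and $[\ell,f]=D(f)$ we obtain
\begin{align*}
\ad(f^2D)\ad(D')&=f^2\ell\ell'-2fP\ell'\;,\\
\ad(fD)\ad(fD')&=f^2\ell\ell'+fD(f)\ell'-f\ell P'-fP\ell'+D'(f)P\;,\\
\ad(D)\ad(f^2D')&=f^2\ell\ell'+2fD(f)\ell'-2f\ell P'-2D(f)P'\;.
\end{align*}
For $D'=aD$ with $a\in A$ this yields
\begin{equation}\label{quad}
\begin{split}
\ad(f^2D)\ad(aD)-2\ad(fD)\ad(afD)&+\ad(D)\ad(af^2D)\\
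&=-4a\,D(f)\,D\otimes df\;.
\end{split}
\end{equation}

The operators $D(f)\,D\otimes df$ generate the $A$-module $\sM$. This can be checked on the fibre $V$ of $\sT$ at a maximal ideal. The covectors $dx_i$ span $V^*$, and for a non-zero covector $\eta$ the vectors $\eta(v)v$ span $V$. So the tensors $dx_i(v)\,v\otimes dx_i$ span $V\otimes V^*$, as required.

Fix finitely many such generators. By the open mapping theorem, $M$ is a combination of them with coefficients $a$ of norm $\le C\|M\|$. Now apply \eqref{quad}, and balance the two factors of each product by a scalar of size $\|M\|^{1/2}$.
\end{proof}

From now on $U$ is an open subgroup consisting of small elements. The group ring $\Z[U]$ acts on $\sT$ through $\Ad$, by local operators of norm $\le1$. We denote an element of $\Z[U]$ and its action by the same letter.

\begin{prop}\label{approx}
For every small $M\in\sM$ there is $P\in\Z[U]$ with $P=M+O(\|M\|^{3/2})$.
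\end{prop}

\begin{proof}
In the notation of \ref{quadratic}, take $P=\sum_i(e(D_i)-1)(e(D_i')-1)$ and use \eqref{eD}.
\end{proof}

The action of $\Z[U]$ can be imitated inside the group. Write $T\in\Z[U]$ as $\sum_i\epsilon_iu_i$ with $\epsilon_i=\pm1$ and $u_i\in U$, in any order and with repetitions allowed. We call the map $w(h)=\prod_iu_ih^{\epsilon_i}u_i^{-1}$ a {\it word for $T$}.

\begin{lemma}\label{words}
Let $w$ be a word for $T$.
\begin{enumerate}
\item[(i)] For small $h$ and all $y\in\Sigma$ one has $\|w(h)-1-T\delta(h)\|_y\le C|h|_y^2$, with $C$ independent of $T$ and $w$.
\item[(ii)] If $\|T-\lam\|\le|\lam|/2$ for some $\lam\in K^\times$, then $w(G(r))\supset G(|\lam|r)$ for all sufficiently small $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the product defining $w(h)$. By \ref{local}, a term involving two or more conjugates of $h^{\pm1}-1$ has $y$-norm at most $|h|_y^2$. So (i) follows from \ref{delta}.

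For (ii), let $g\in G(|\lam|r)$. Suppose that $h\in G(r)$ is such that $g'=w(h)^{-1}g$ lies in $G(|\lam|r)$, as is the case for $h=1$. Put $h'=e(\lam^{-1}\delta(g'))$, so that $|h'|=|g'|/|\lam|\le r$. By (i),
$$\|w(h')-g'\|\le\max\bigl(|g'|/2,\;Cr|h'|\bigr)\;.$$
By \eqref{ultra}, $w(hh')\equiv w(h)w(h')$ modulo $G(r|h'|)$. If $r$ is small compared with $|\lam|$, we get $|w(hh')^{-1}g|\le|g'|/2$. Repeating this step produces a convergent sequence in $G(r)$, whose limit is mapped to $g$.
\end{proof}

\begin{lemma}\label{comm}
There is $c>0$ such that, for small $r$ and $s$, the group $G(crs)$ lies in the closure of the group generated by the $(g,h)$ with $g\in G(r)$ and $h\in G(s)$.
\end{lemma}

\begin{proof}
By \ref{quadratic} for $M=1$, there are fixed $D_i,D_i'$ with $D=\sum_i[D_i,[D'_i,D]]$ for all $D$. Let $f\in G(crs)$ and $D=\delta(f)$. Choose $\mu\in K$ with $r/C\le|\mu|\max\|D_i\|\le r$, and put
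$$g_i=e(\mu D_i)\;,\qquad h_i=e(\mu^{-1}[D'_i,D])\;.$$
Then $|g_i|\le r$, and $|h_i|\le C|f|/r\le s$ for a suitable $c$. Moreover $\prod_i(g_i,h_i)=f+O(|f|\max(r,s))$. The error is at most $|f|/2$, and we conclude by iteration.
\end{proof}

\subsection{An openness theorem for normal subgroups}

\begin{thm}\label{normal}
Let $N\ne1$ be a subgroup of $G$ which is normalized by an open subgroup. Then $N$ is open.
\end{thm}

\begin{proof}
We may assume that $N$ is normalized by a small congruence subgroup $U$. The commutators of elements of $N$ with elements of $U$ lie in $N\cap U$. So by \ref{invariants} (iii) there is $g\ne1$ in $N\cap U$. By \ref{invariants} (i), the functions $u(g(a)-a)$, with $u\in U$ and $a\in A$, generate the unit ideal. As operators on $\sT$ we have
$$u(g(a)-a)=u\bigl((g-1)a-a(g-1)\bigr)g^{-1}u^{-1}\;.$$
Hence $1=\sum_iS_i(g-1)S_i'$, where each $S_i$ and each $S_i'$ is the product of a function and an element of $U$.

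Let $\lam\in K^\times$ tend to $0$, and approximate $\lam S_i$ and $\lam S_i'$ by means of \ref{approx}. For $\lam$ close enough to $0$, we obtain an element $T$ of the two-sided ideal of $\Z[U]$ generated by $g-1$ with $\|T-\lam^2\|\le|\lam^2|/2$. Write $T=\sum\pm u(g-1)v$ with $u,v\in U$. Then
$$w(h)=\prod u\,(g,vhv^{-1})^{\pm1}u^{-1}$$
is a word for $T$, and $w(U)\subset N$. By \ref{words} (ii), $N$ contains a congruence subgroup.
\end{proof}

\begin{cor}\label{continuity}
Every isomorphism of abstract groups between an open subgroup of $G_X$ and an open subgroup of $G_Y$ is a homeomorphism.
\end{cor}

\begin{proof}
The preimage of a small congruence subgroup is a non-trivial normal subgroup, hence open. The same applies to the inverse map.
\end{proof}

\section{Isomorphisms of automorphism groups}

Throughout this section we fix an isomorphism of abstract groups $\phi:U_0\to V_0$ between open subgroups of $G_X$ and $G_Y$. The first two subsections compare the two adjoint actions. In the third we recover the rings of functions.

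By \ref{continuity} there is an open subgroup $U\subset U_0$ such that $U$ and $\phi(U)$ consist of small elements. We identify these two groups. Thus $g\in U$ has two norms $|g|_X$ and $|g|_Y$, and $T\in\Z[U]$ has two operator norms $\|T\|_X$ and $\|T\|_Y$. The letter $y$ now denotes a point of the Shilov boundary of $Y$.

\subsection{Comparison of norms}

For small $r$ put
$$\omega(r)=\sup_{g\in G_X(r)}|g|_Y\;,\qquad \omega_y(r)=\sup_{g\in G_X(r)}|g|_y\;.$$
These functions are positive and non-decreasing, and they tend to $0$ with $r$. By \ref{comm} and \eqref{ultra} we have
\begin{equation}\label{submult}
\omega_y(crs)\le\omega_y(r)\,\omega_y(s)\;,\qquad \omega(crs)\le\omega(r)\,\omega(s)\;.
\end{equation}
So $r\mapsto\omega(r/c)$ is submultiplicative, and by Fekete's lemma the limit
$$\alpha=\lim_{r\to0}\frac{\log\omega(r)}{\log r}\in(0,\infty]$$
exists. Let $\alpha'$ be the corresponding number for $\phi^{-1}$. If $0<b<\alpha$ and $0<b'<\alpha'$, then $|g|_X\le|g|_Y^{b'}\le|g|_X^{bb'}$ for $g$ near $1$. Hence $\alpha$ and $\alpha'$ are finite, and $\alpha\alpha'\le1$.

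\begin{prop}\label{transfer}
Let $T\in\Z[U]$.
\begin{enumerate}
\item[(i)] If $\|T\|_X\le\eps$ with $\eps>0$ small, then $\|T\|_Y\le C\omega(\eps/c)$.
\item[(ii)] If $\|T-\lam\|_X\le|\lam|/2$ with $\lam\in K$ and $0<|\lam|<1$, then $\|T\|_Y\ge|\lam|^\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that the norm of $T$ at $y$ can be tested on the translates of a single vector field.

\begin{aux}\label{onevector}
For every non-zero $E\in\sT_Y$ one has
$$\|T\|_y\le C\sup_{P\in\Z[U]}\|TPE\|_y/\|E\|_y\;,$$
with $C$ independent of $T$ and $E$.
\end{aux}

\begin{proof}
Call the supremum $s$. Choose $b\ne0$ in $B$ with $|E(b)|_y\ge\frac12\|E\|_y|b|$. Choose a power $\beta$ of $\beta_y$ such that $f=\beta E(b)$ satisfies $|f|=|f|_y$.

Let $0\ne D\in\sT_Y$. The map $M=\beta D\otimes db$ sends $E$ to $fD$, and $\|M\|\le\|D\|\,|b|$. Let $\eta>0$ be small, and choose $\mu\in L$ with $\eta/C\le|\mu|\,\|D\|\,|b|\le\eta$. By \ref{approx} there is $P\in\Z[U]$ with $\|P-\mu M\|_Y\le C\eta^{3/2}$. The operators $T$ and $P-\mu M$ are local, so \ref{local} (ii) gives
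$$|\mu|\,\|T(fD)\|_y\le\max\bigl(s,\;C\eta^{3/2}\|T\|_y\bigr)\|E\|_y\;.$$
Since $|b|\,\|E\|_y\le2|f|$, it follows that
$$\|T(fD)\|_y\le C\max\bigl(s/\eta,\;\eta^{1/2}\|T\|_y\bigr)\,|f|\,\|D\|\;.$$
We apply this to all $f^{j-1}D$ and use \ref{local} (i). The result is $\|T\|_y\le C\max(s/\eta,\eta^{1/2}\|T\|_y)$. It remains to fix $\eta$ with $C\eta^{1/2}<1$.
\end{proof}

We can now prove (i). Fix $y$, and let $r$ be small compared with $\eps$. Choose $h\in G_X(r)$ with $|h|_y\ge\omega_y(r)/2$, and put $E=\delta_Y(h)$, so that $\|E\|_y=|h|_y$. Let $P\in\Z[U]$, and let $w$ be a word for $TP$. Since $\|TP\|_X\le\eps$, lemma \ref{words} (i) on $X$ gives $|w(h)|_X\le\eps r$. By \eqref{submult} we get $|w(h)|_y\le\omega_y(\eps/c)\omega_y(r)$. The same lemma on $Y$ then shows that
$$\|TPE\|_y\le\max\bigl(|w(h)|_y,\;C|h|_y^2\bigr)\le C\omega_y(\eps/c)\,\|E\|_y\;.$$
So $\|T\|_y\le C\omega(\eps/c)$ by \ref{onevector}, and we take the maximum over $y$.

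For (ii), let $w$ be a word for $T$, and let $\zeta>\|T\|_Y$. For sufficiently small $r$, every element of $G_X(|\lam|r)$ is of the form $w(h)$ with $h\in G_X(r)$, by \ref{words} (ii). Hence, for such $r$,
$$\omega(|\lam|r)\le\max\bigl(\|T\|_Y\,\omega(r),\;C\omega(r)^2\bigr)\le\zeta\,\omega(r)\;.$$
Iterating gives $\omega(|\lam|^nr)\le\zeta^n\omega(r)$, and so $|\lam|^\alpha\le\zeta$.
\end{proof}

\subsection{Scalars common to $X$ and $Y$}

Fix a small $\lam\in K^\times$ and put $\lam_j=\lam^{2^j}$. For a sequence $(S_j)$ in a normed space we define
$$\ord(S_j)=\liminf_{j\to\infty}\frac{\log\|S_j\|}{\log|\lam_j|}\;.$$
A subscript $X$ or $Y$ indicates the norm which is used. By \ref{transfer} (i), every sequence in $\Z[U]$ satisfies
\begin{equation}\label{ord}
\ord_Y(T_j)\ge\alpha\,\ord_X(T_j)\;.
\end{equation}
By \ref{approx} we can choose $Z_j\in\Z[U]$ with $\|Z_j-\lam_j\|_X\le C|\lam_j|^{3/2}$. We are free to drop finitely many terms of these sequences and to renumber.

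\begin{prop}\label{scalars}
After dropping finitely many terms, there is $\sigma\in L$ with $|\sigma|=|\lam|^\alpha$ such that the powers $\sigma_j=\sigma^{2^j}$ satisfy $\ord_Y(Z_j-\sigma_j)>\alpha$.
\end{prop}

\begin{proof}
We begin by showing that $Z_j$ is close to a function on $Y$. By the two parts of \ref{transfer} we have $\|Z_j\|_Y=|\lam_j|^{\alpha+o(1)}$. For all $P\in\Z[U]$ we have $\|[Z_j,P]\|_X\le C|\lam_j|^{3/2}$. Hence the numbers $\kappa_j=\sup_P\|[Z_j,P]\|_Y$ have order at least $3\alpha/2$.

Let $0\ne M\in\sM_Y$. Scale $M$ so that its norm is $\eta_j=|\lam_j|^{\alpha/3}$ up to a bounded factor, and approximate it as in \ref{approx}. We find
$$\|[Z_j,M]\|/\|M\|\le C\max\bigl(\kappa_j/\eta_j,\;\eta_j^{1/2}\|Z_j\|_Y\bigr)\;.$$
The right-hand side has order at least $7\alpha/6$. By \ref{tau} (i), the functions $z_j=\tau(Z_j)\in B$ satisfy
\begin{equation}\label{Zz}
\ord_Y(Z_j-z_j)\ge7\alpha/6\;.
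\end{equation}
In particular $|z_j|=|\lam_j|^{\alpha+o(1)}$. As operators, $u(z_j)-z_j=[u,z_j]u^{-1}$. So $\sup_{u\in U}|u(z_j)-z_j|$ has order at least $7\alpha/6$. Moreover $\ord_X(Z_{j+1}-Z_j^2)\ge5/2$, and \eqref{ord} and \eqref{Zz} give $\ord(z_{j+1}-z_j^2)\ge13\alpha/6$. After dropping terms we therefore have, for all $j\ge0$ and $u\in U$,
\begin{equation}\label{zj}
|u(z_j)-z_j|\le|z_j|\,|\lam_j|^{\alpha/7}\;,\qquad |z_{j+1}-z_j^2|\le|z_j|^2|\lam_j|^{\alpha/7}\;.
\end{equation}
The $|\lam_j|$ decay doubly exponentially, and $2\ne0$ in $L$. So we may also assume that
\begin{equation}\label{two}
|\lam_j|^{\alpha/7}|2|^{-j-2}\le|\lam_j|^{\alpha/8}<|2|\qquad\text{for all }j\ge0\;,
\end{equation}
where $|2|$ is taken in $L$.

By \eqref{zj} we have $|z_{j+1}|=|z_j|^2$, whence $|z_j|=|\lam_j|^\alpha$. Furthermore, the non-empty affinoid subdomain
$$W=\{q\in Y\;|\;|z_j(q)|=|z_j|\}$$
is independent of $j$ and stable under $U$.

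\begin{aux}\label{root}
There is $s\in\cO(W)^U$ such that $|s^{2^j}/z_j-1|\le|\lam_j|^{\alpha/8}$ on $W$ for all $j$.
\end{aux}

\begin{proof}
On $W$ write $z_{j+1}=z_j^2(1+\eps_j)$, where $|\eps_j|\le|\lam_j|^{\alpha/7}$. The $n$-th coefficient of the binomial series $(1+\eps)^{2^{-m}}$ lies in $2^{-(m+1)n}\Z$. By \eqref{two} the product
$$s_j=z_j\prod_{i\ge j}(1+\eps_i)^{2^{j-i-1}}$$
converges in $\cO(W)$, and $|s_j/z_j-1|\le|\lam_j|^{\alpha/8}$. By construction $s_{j+1}=s_j^2$. We put $s=s_0$.

Let $u\in U$ and $\chi=u(s)/s$. By \eqref{zj} we have $|\chi^{2^j}-1|\le|\lam_j|^{\alpha/8}$ for all $j$. In particular $|\chi-1|<|2|$, which implies $|\chi^{2^j}-1|=|2|^j|\chi-1|$. Letting $j\to\infty$ gives $\chi=1$.
\end{proof}

It remains to show that $W=Y$. Put $\nu=|z_0|$. By \ref{invariants} (ii), the function $s$ is annihilated by a monic polynomial $Q$ over $L$. We take $Q$ of minimal degree $d$, so that all its roots have absolute value $\nu$.

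At a point $q\in W$, the value $z_0(q)$ has distance $<\nu$ from the root $s(q)$, and so $|Q(z_0(q))|<\nu^d$. At a point $q\notin W$ we have $|z_0(q)|<\nu$ and $|Q(z_0(q))|=\nu^d$. Thus $z_0Q(z_0)$ has absolute value $<\nu^{d+1}$ at every point of $Y$. By the maximum principle there is $\nu'<\nu$ such that $|z_0(q)|\le\nu'$ for all $q\notin W$. Choose $\nu''\in\sqrt{|L^\times|}$ strictly between $\nu'$ and $\nu$. The two members $\{|z_0|\le\nu''\}$ and $\{|z_0|\ge\nu''\}=W$ of the resulting Laurent covering are disjoint. Since $Y$ is connected, $W=Y$.

So $\sigma=s$ lies in $B^U=L$. The proposition now follows from \eqref{Zz} and \ref{root}.
\end{proof}

\begin{cor}\label{alpha}
One has $\alpha\alpha'=1$.
\end{cor}

\begin{proof}
For large $j$ we may apply \ref{transfer} (ii) to $\phi^{-1}$, $Z_j$ and $\sigma_j$. We get $|\lam_j|=\|Z_j\|_X\ge|\sigma_j|^{\alpha'}=|\lam_j|^{\alpha\alpha'}$, that is, $\alpha\alpha'\ge1$. The opposite inequality was noted before \ref{transfer}.
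\end{proof}

We replace the absolute value of $L$ by its power with exponent $1/\alpha$. Then $\alpha=\alpha'=1$ and $|\sigma_j|=|\lam_j|$. By \eqref{ord} and its analogue for $\phi^{-1}$, the functions $\ord_X$ and $\ord_Y$ agree on sequences in $\Z[U]$. Moreover
$$\ord_X(Z_j-\lam_j)>1\;,\qquad\ord_Y(Z_j-\sigma_j)>1\;.$$
Only these properties of $Z_j$ are used below, so the situation is now symmetric in $X$ and $Y$.

\subsection{The reconstruction theorem}

We say that a sequence $(T_j)$ in $\Z[U]$ {\it represents} an operator $S$ on $\sT_X$ if $\ord_X(T_j-\lam_jS)>1$. Let $\sE_X$ be the set of operators which can be represented. We define $\sE_Y$ in the same way, with $\sigma_j$ in place of $\lam_j$.

\begin{lemma}\label{psi}
The sets $\sE_X$ and $\sE_Y$ are rings. There is a ring isomorphism $\psi:\sE_X\to\sE_Y$ such that every sequence representing $S$ represents $\psi(S)$.
\end{lemma}

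\begin{proof}
We claim that $(T_j)$ represents some operator on $\sT_X$ if and only if
$$\ord_X(T_j)\ge1\qquad\text{and}\qquad\ord_X(T_{j+1}-Z_jT_j)>2\;.$$
Necessity is clear from $\lam_{j+1}=\lam_j^2$. Conversely, these conditions imply that $T_{j+1}/\lam_{j+1}-T_j/\lam_j$ has positive order. Then $T_j/\lam_j$ converges to an operator $S$, and $T_j/\lam_j-S$ has positive order. This proves the claim. The sequence represents $0$ if and only if $\ord_X(T_j)>1$.

The same criteria hold on $Y$, and $\ord_X=\ord_Y$. We thus obtain an additive bijection $\psi$. If $(T_j)$ and $(T'_j)$ represent $S$ and $S'$, then the sequence with $(j+1)$-st term $T_jT'_j$ represents $SS'$. This holds on either side, so $\psi$ is multiplicative.
\end{proof}

\begin{prop}\label{Lie}
There are an isometric isomorphism of fields $K\to L$ and a $U$-equivariant isomorphism of Lie algebras $\Phi:\sT_X\to\sT_Y$ which is semilinear over it. If $g_j\in U$ acts on $A$ as $1+\lam_jD$ up to an error of order $\ge2$, then
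\begin{equation}\label{limit}
\Phi(D)=\lim_j\sigma_j^{-1}(g_j-1)\qquad\text{as operators on }B\;.
\end{equation}
The analogous formula holds for $\Phi^{-1}$.
\end{prop}

\begin{proof}
For $u\in U$, the sequence $(Z_ju)$ represents $\Ad(u)$ on both sides. So $\psi(\Ad u)=\Ad u$.

Let $D\in\sT_X$, and let $g_j$ be as in the statement, for example $g_j=e(\lam_jD)$. Then $(g_j-1)$ represents $\ad(D)$. Since $\alpha=1$, the sequence $|g_j|_Y$ has order $\ge1$. So on $\sT_Y$ the operator $g_j-1$ equals $\ad\delta_Y(g_j)$ up to an error of order $\ge2$. Hence
$$\psi(\ad D)=\lim_j\ad\bigl(\sigma_j^{-1}\delta_Y(g_j)\bigr)\;.$$
By \ref{tau} (ii), the vector fields $\sigma_j^{-1}\delta_Y(g_j)$ converge to some $\Phi(D)\in\sT_Y$. This gives \eqref{limit} and $\psi(\ad D)=\ad\Phi(D)$. By symmetry $\Phi$ is bijective. Since $\psi$ is a ring homomorphism and $\ad$ is injective, $\Phi$ is additive, preserves brackets and commutes with $U$.

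By \ref{approx} we have $K\subset\sE_X$. For $\mu\in K$, the operator $\psi(\mu)$ commutes with $\ad(\sT_Y)$, hence with $\sM_Y$ by \ref{quadratic}. It therefore lies in $B$, by \ref{tau}. It also commutes with $U$, so it lies in $B^U=L$. By symmetry $\psi(K)=L$, and $\Phi$ is semilinear.

Finally, let $(T_j)$ represent $\mu\ne0$. For large $j$, proposition \ref{transfer} (ii) gives $|\psi(\mu)\sigma_j|=\|T_j\|_Y\ge|\mu\lam_j|$. Together with the symmetric inequality, this shows $|\psi(\mu)|=|\mu|$.
\end{proof}

We use \ref{Lie} to identify $K=L$ and $\sT_X=\sT_Y=\sT$. The two actions of $U$ on $\sT$ coincide, and $A$ and $B$ are two $K$-subalgebras of $\End_K(\sT)$.

\begin{prop}\label{AB}
One has $A=B$ in $\End_K(\sT)$.
\end{prop}

\begin{proof}
We first match the points of the two spaces.

\begin{aux}\label{points}
For every maximal ideal $\frn\subset B$ there is a maximal ideal $\frm\subset A$ with $\frn\sT=\frm\sT$.
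\end{aux}

\begin{proof}
Each $\ad(D)$ maps $\frn^{i+1}\sT$ into $\frn^i\sT$. By \ref{quadratic}, the $A$-submodule $N$ generated by $\frn^3\sT$ is therefore contained in $\frn\sT$. So $\sT/N$ is a non-zero $A$-module of finite dimension over $K$. Its support is a finite non-empty set, in which we choose $\frm$.

Let $E\in\frn\sT$. On $Y$, choose $g_j=e(\sigma_jE)$ congruent to the identity modulo $\frn$. For large $j$ it lies in $U$. It then stabilizes $\frn^3\sT$ and normalizes $A$, so it stabilizes $N$. Hence $g_j$ permutes the finitely many $K$-homomorphisms $A\to\overline K$ whose kernel lies in the support of $\sT/N$. Since $g_j\to1$ in $G_X$, it fixes each of them for large $j$. In particular $(g_j-1)(A)\subset\frm$. By \eqref{limit} for $\Phi^{-1}$ we get $E(A)\subset\frm$, that is, $E\in\frm\sT$.

Thus $\frn\sT\subset\frm\sT$. By symmetry $\frm\sT\subset\frn'\sT$ for some maximal ideal $\frn'\subset B$. This forces $\frn'=\frn$, and both inclusions are equalities.
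\end{proof}

Choose $\frn$ with residue field separable over $K$. Such a point exists, because $Y$ is locally \'etale over a polydisc and the separable closure of $K$ is dense in $\overline K$. Let $\frm$ be as in \ref{points}. Both $A$ and $\sM_Y$ act on $V=\sT/\frn\sT$.

For $b\in\frn$ and $D\in\sT$, put $E=bD$. The operator $\ad(E)$ induces $-D\otimes db$ on $V$. It commutes on $V$ with every $a\in A$, because $[\ad(E),a]=E(a)$ and $E\in\frm\sT$. By separability, the $db$ with $b\in\frn$ span the cotangent space at $\frn$. So every element of $\sM_Y$ acts on $V$ as a sum of such operators $D\otimes db$. It follows that
$$\bigl([a,M]D\bigr)(b)\in\frn\qquad\text{for all }a\in A,\;M\in\sM_Y,\;D\in\sT,\;b\in B\;.$$
These functions generate a proper $U$-stable ideal of $B$, so they vanish by \ref{invariants} (i). Hence $A$ commutes with $\sM_Y$, and $A\subset B$ by \ref{tau}. The other inclusion follows by symmetry.
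\end{proof}

We arrive at the main result.

\begin{thm}\label{main}
Let $K$ and $L$ be complete, non-trivially valued non-archimedean fields of characteristic different from $2$. Let $X=\Sp A$ over $K$ and $Y=\Sp B$ over $L$ be smooth, geometrically connected affinoid spaces of positive dimension. Let $\phi:U_0\to V_0$ be an isomorphism of abstract groups between open subgroups of $G_X$ and $G_Y$. Then there is a unique isomorphism of topological rings $\theta:A\to B$ such that
$$\phi(g)=\theta g\theta^{-1}\qquad\text{for all }g\in U_0\;.$$
Moreover $\theta(K)=L$.
\end{thm}

\begin{proof}
Proposition \ref{AB} gives a ring isomorphism $\theta:A\to B$. It extends the isomorphism of valued fields in \ref{Lie}, so it preserves supremum norms and is a homeomorphism. An element $u\in U$ acts on both $A$ and $B$ through conjugation by $\Ad(u)$. Hence $\phi(u)=\theta u\theta^{-1}$ for $u\in U$.

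Let $g\in U_0$ and $g'=\theta^{-1}\phi(g)\theta\in G_X$. Then $g'ug'^{-1}=gug^{-1}$ for all $u\in U\cap g^{-1}Ug$. So $g'=g$ by \ref{invariants} (iii).

For uniqueness, let $\vartheta$ be an automorphism of the topological ring $A$ which commutes with $U$. It preserves $A^U=K$. For $D\in\sT_X$ and sufficiently small $t\in K^\times$ we have
$$\vartheta\circ t^{-1}(e(tD)-1)\circ\vartheta^{-1}=\frac{t}{\vartheta(t)}\cdot t^{-1}(e(tD)-1)\;.$$
Let $t\to0$, and take limits on each element of $A$. We see that $t/\vartheta(t)$ tends to some $\mu\in K^\times$, and that $\vartheta D\vartheta^{-1}=\mu D$ for all $D$. Applying this to $aD$ gives $\vartheta(a)=a$.
\end{proof}

\subsection{Examples}

Our first example is the closed unit polydisc. We write $\Aut_{\rm top}(K)$ for the group of automorphisms of the topological field $K$.

\begin{cor}\label{disc}
Let $d\ge1$ and $G=\Aut_K(K\langle x_1,\dots,x_d\rangle)$. Then
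$$\Aut(G)=G\rtimes\Aut_{\rm top}(K)\;,$$
where $\Aut_{\rm top}(K)$ acts on coefficients. Every isomorphism between open subgroups of $G$ extends uniquely to an automorphism of $G$. For $K=\Q_p$, with $p$ any prime, all automorphisms of $G$ are inner.
\end{cor}

\begin{proof}
By \ref{main}, $\Aut(G)$ is the group of automorphisms of the topological ring $K\langle x_1,\dots,x_d\rangle$ which preserve $K$. Restriction to $K$ has kernel $G$, and the action on coefficients splits it. The second assertion also follows from \ref{main}, and $\Aut_{\rm top}(\Q_p)$ is trivial.
\end{proof}

The second example concerns algebraic varieties. The automorphism group of such a variety may be trivial, but the situation changes after passing to a formal deformation.

\begin{cor}\label{var}
For $i=1,2$ let $\mathfrak o_i$ be a complete discrete valuation ring of characteristic different from $2$. Let $\mathfrak X_i$ be a smooth affine formal scheme over $\mathfrak o_i$, whose special fibre is geometrically connected and of positive dimension. Then every isomorphism of groups
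$$\Aut_{\mathfrak o_1}(\mathfrak X_1)\simeq\Aut_{\mathfrak o_2}(\mathfrak X_2)$$
is induced by an isomorphism $\mathfrak X_1\simeq\mathfrak X_2$ over an isomorphism $\mathfrak o_1\simeq\mathfrak o_2$.

In particular, let $V$ be a smooth, geometrically connected affine variety of positive dimension over a field $k$ with $\operatorname{char}k\ne2$. Then the abstract group $\Aut_{k[[t]]}(k[V][[t]])$ determines the pair $(k,V)$ up to isomorphism.
\end{cor}

\begin{proof}
The generic fibre $\Sp A_i$ of $\mathfrak X_i$ satisfies our conventions, and $\cO(\mathfrak X_i)$ is the ring of power-bounded elements of $A_i$. So $\mathfrak X_i$ and its generic fibre have the same automorphism group. The isomorphism $\theta$ of \ref{main} preserves power-bounded elements and the ground fields. For the last assertion, reduce modulo the maximal ideals of the $\mathfrak o_i$.
\end{proof}

Finally, the smoothness assumption cannot be omitted. For $m\ge2$ consider the affinoid domain $A_m=K+x^mK\langle x\rangle$. Its normalization is $K\langle x\rangle$, and the origin is the only point above the singular locus. Hence $\Aut_K(A_m)$ is the stabilizer of the origin in $\Aut_K(K\langle x\rangle)$, independently of $m$. The rings $A_m$ are pairwise non-isomorphic, since the $A_m$-module $K\langle x\rangle/A_m$ has length $m-1$.

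\end{document}
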